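\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Extremal words in morphic subshifts and the lengths of periodic blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bx=g(f^\omega(a))$ be a morphic word. Call a letter $c$ periodic if infinitely many of the words $g(f^n(c))$ are factors of one periodic word. We prove that all extremal words of $\bx$ are morphic, provided that the lengths of these words, for periodic $c$, satisfy a linear recurrence in which no irreducible factor has a dominant root of irrational angle. Nothing is assumed about the other letters. The result covers all power-free morphic words, all morphisms with real spectrum or polynomial growth, and the pure and primitive cases. The condition is exact: any family of lengths that violates it occurs in a binary morphic word with a non-morphic extremal word.
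\end{abstract}

\noindent\textbf{keywords:} Lexicographic order, morphic word, extremal word, power-free word, linear recurrence sequence

\section{Introduction}

Fix an infinite word $\bx$, a letter $b$ of $\bx$, and a total order on the alphabet. Among the words of the shift orbit closure $\mathcal S_\bx$ that begin with $b$ there is a lexicographically least one. The words obtained in this way are the \emph{extremal words} of $\bx$. They often inherit the structure of $\bx$. For instance, those of an automatic word are automatic~\cite{ARS}.

Currie, Rampersad, Saari and Zamboni~\cite{CRSZ} asked whether the extremal words of a morphic word $\bx=g(f^\omega(a))$ are always morphic. They proved this when $f$ and $g$ satisfy a prefix condition, which settles the binary pure morphic case, and also when $f$ is primitive. We know of no later published extension.

We remove these hypotheses and determine what can go wrong. A lexicographic comparison may come down to deciding which of two long periodic blocks is longer. This is the sign of a linear recurrence sequence, and such a sign need not be ultimately periodic. Our first main result, Theorem~\ref{main}, says that this is the only obstruction: the extremal words are morphic whenever the lengths of the periodic letters are \emph{tame}, in the sense of Section~\ref{prelim}. Theorem~\ref{classes} lists consequences. In particular, the answer is affirmative for every morphic word whose subshift has no periodic point, however many components and growth rates its morphism has. Our second main result, Theorem~\ref{converse}, is the converse: tameness is the weakest condition on the lengths of the periodic letters that gives the conclusion. Both the general question and its exact range in this sense are thus settled. The main tool is Theorem~\ref{compare}, which compares $g(f^n(\by))$ with $g(f^n(\by'))$ as $n$ varies.

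Several ideas come from earlier work. Desubstituting the extremal words is the method of~\cite{CRSZ}. Eventually periodic desubstitution paths were studied by Holton and Zamboni~\cite{HZ} and Krawczyk~\cite{Kra}. We use overlaps of tiles as in Solomyak~\cite{Sol}, return words as in Durand~\cite{Dur}, and a polynomial encoding of word equations as in the proofs of Ehrenfeucht's conjecture~\cite{AL}. Lemma~\ref{poly} is in the spirit of Garoufalidis's theorem on degrees of $q$-holonomic sequences~\cite{Gar}. The proof of Theorem~\ref{main} adapts policy improvement from dynamic programming~\cite{Bla}.

\section{Preliminaries}\label{prelim}

Our terminology is that of~\cite{AS}. A \emph{morphic word} is an infinite word $g(f^\omega(a))$, where $f\colon A^*\to A^*$ is prolongable on $a$ and $g\colon A^*\to B^*$ is any morphism. In such a presentation we assume that every letter of $A$ occurs in $f^\omega(a)$. By Cobham's theorem, one can choose $f$ non-erasing and $g$ a coding. Morphic words remain morphic when we apply a non-erasing morphism or change a prefix, and infinite words $qf(q)f^2(q)\cdots$ are morphic~\cite[Lemmas 1 and 5]{CRSZ}.

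We write $\ph_n=g\circ f^n$ and call $n$ the \emph{level}. A \emph{class} is a residue class of levels. A letter $c$ is \emph{periodic} if there is a word $\pi$ such that $\ph_n(c)$ is a factor of $\pi^\omega$ for infinitely many $n$.

A nonzero algebraic number is \emph{wild} if one of its conjugates of largest modulus has an argument that is not a rational multiple of $180^\circ$. An integer linear recurrence sequence is \emph{tame} if its minimal polynomial has no wild root. A number is wild if and only if its $m$th power is. Hence tameness is preserved by sums, shifts, partial sums and restriction to classes.

\begin{lemma}\label{tame}
Given finitely many tame sequences, there is an $m$ such that, on each class modulo $m$, every integer combination of them is ultimately constant or tends to $\pm\infty$.
\end{lemma}
\begin{proof}
Choose $m$ so that $\mu^m>0$ for each nonzero root $\mu$ of largest modulus among its conjugates. On a class, a combination is ultimately $\sum P_\nu(n)\nu^n$, and the set of $\nu$ that occur is closed under conjugation. A $\nu$ of largest modulus is therefore positive, and so unique. As these numbers are algebraic integers, either it exceeds $1$, or it equals $1$ and no other $\nu$ occurs.
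\end{proof}

We use the Skolem--Mahler--Lech theorem in the following form. If the nonzero roots of a linear recurrence sequence lie in a torsion-free subgroup of $\mathbb C^\times$, and the sequence takes some value infinitely often, then it is ultimately constant.

Identify $B$ with a set of positive integers, respecting its order, and put $[w]=\sum_i w_iz^i$ for $w=w_0w_1\cdots\in B^*$. The points
\[
P_n=\bigl([\ph_n(c)],\,z^{|\ph_n(c)|}\bigr)_{c\in A}\in\mathbb Q(z)^{2|A|}
\]
form an orbit of a polynomial map $\Phi$. An \emph{algebraic condition} on $n$ is a polynomial equation in $P_n$ over $\mathbb Q(z)$. An example is $\ph_n(u)=\ph_n(v)$.

Bell, Ghioca and Tucker~\cite[Theorem 1.4]{BGT} proved that, for a continuous self-map of a Noetherian space, the times at which an orbit lies in a closed set form a finite union of arithmetic progressions and a set of Banach density zero.

\begin{lemma}\label{alg}
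There is an $m$ such that, on each class modulo $m$, every algebraic condition holds either for all large $n$ or on a set of Banach density zero.
\end{lemma}
\begin{proof}
The Zariski closures of the tails of $(P_n)$ stabilize to a set $V$ in which $\Phi(V)$ is dense. So $\Phi$ permutes the irreducible components of $V$, with dense images. Let $m$ be the order of this permutation. The tail of each class then lies in one component.

Let $S$ be an infinite progression in such a tail, and write $\overline S$ for the closure of $\{P_n:n\in S\}$. Finitely many sets $\overline{S+i}$ cover $V$, so one of them is a component. Applying a power of $\Phi$ shows that $\overline S$ is a component too. Thus a condition that holds on $S$ holds on the whole tail. Now apply the theorem just quoted.
\end{proof}

A letter $c$ is \emph{branching} if it occurs at least twice in some $f^k(c)$. A \emph{system} consists of alphabets $B\subseteq A$, non-erasing morphisms $f\colon A^*\to A^*$ and $g\colon A^*\to B^*$ that fix the letters of $B$, a total order on $B$, and a \emph{weight} $\wt\colon B\to\{0,1\}$, extended additively to words. We require:
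\begin{itemize}
\item[(S1)] If $c$ occurs in $f^k(c)$ for some $k\ge1$, then it occurs in $f(c)$.
\item[(S2)] A branching letter $c$ is of one of two kinds. Either it is \emph{flat}: the words $\ph_n(c)$ have weight $0$, are factors of one periodic word, and have tame lengths. Or it is not periodic, and $\wt\ph_n(c)>0$ for large $n$.
\end{itemize}
To \emph{pass to a power} is to replace $(f,g)$ by $(f^m,gf^r)$, that is, to look at one class. This preserves (S1) and (S2), and (S1) can always be achieved in this way.

Under (S1) the diagonal blocks of the incidence matrix are primitive or zero. By Perron's theorem, $\wt\ph_n(c)$ is ultimately zero or asymptotic to a positive multiple of $n^d\lambda^n$ with $\lambda\ge1$; see also~\cite[Section 2]{CLR}. We call $n^d\lambda^n$ a \emph{growth type}, and call it \emph{exponential} if $\lambda>1$.

If $f^M(c)=pcq$ with $q\neq\varepsilon$, the word $qf^M(q)f^{2M}(q)\cdots$ is a \emph{ray at} $c$. Equivalently, a ray is an infinite word $s_0f(s_1)f^2(s_2)\cdots$ coming from a periodic sequence of factorizations $f(c_{i+1})=p_ic_is_i$. Let $\Y$ be the set of infinite words that share a suffix with a ray or with an \emph{arbitrary} word of $B^\omega$. It is closed under $f$, and it does not change when we pass to a power. The next two sections prove the following.

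\begin{theorem}\label{compare}
For every system there is an $m$ with this property. For all $\by,\by'\in\Y$ and each class modulo $m$, one of the relations $<,=,>$ holds between $\ph_n(\by)$ and $\ph_n(\by')$ for all large $n$ in the class. If it is strict, the weight of the longest common prefix is $O(\theta(n))$ when the largest growth type $\theta$ is exponential, and is polynomially bounded otherwise.
\end{theorem}

\section{Comparisons under polynomial growth}

\begin{lemma}\label{poly}
Theorem~\ref{compare} holds for systems with no exponential growth type.
\end{lemma}
\begin{proof}
All branching letters are flat. By (S1), the others can be listed as $c_1,c_2,\dots$ so that $f(c_j)$ contains $c_j$ at most once, and otherwise only flat letters and letters $c_i$ with $i<j$. Hence all length sequences are tame and all weight sequences are ultimately polynomials.

Pass to a power so that Lemma~\ref{tame} holds for the lengths with $m=1$. Prefixes and suffixes of fixed length of $\ph_n(c)$ are ultimately periodic in $n$. So we may also assume that, for flat $c$, the word $\ph_n(c)$ starts and ends at fixed phases of its period. We show that $m=1$ now works.

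Order the field $\mathbb K=\mathbb R((z))((\zeta))$ by the sign of the lowest coefficient, taken first in $\zeta$ and then in $z$. Let $v$ be the $\zeta$-adic valuation. For a finite or infinite word $y$ over $B$, put
\[
\langle y\rangle=\sum_i y_i\,z^i\zeta^{\wt(y_0\cdots y_{i-1})}.
\]
For distinct infinite words, the sign of $\langle y\rangle-\langle y'\rangle$ gives their order, and its valuation is the weight of their longest common prefix.

We identify sequences in $\mathbb K$ that ultimately agree. A sequence is \emph{regular} if it is zero, or if it ultimately has constant nonzero sign and its valuation is ultimately a polynomial in $n$. A \emph{monomial} is a quotient of sequences $z^{|\ph_n(u)|}\zeta^{\wt\ph_n(u)}$ with $u\in A^*$.

In a $\mathbb K$-linear combination of monomials, merge the terms whose ratio is constant. If any terms remain, one dominates the others, by Lemma~\ref{tame}. So these combinations are regular and form an integral domain. Its fraction field $\mathbb F$ is closed under $n\mapsto n+1$, and multiplication by elements of $\mathbb F$ preserves regularity.

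For flat $c$ we have $\langle\ph_n(c)\rangle=\alpha-z^{|\ph_n(c)|}\beta$ with constants $\alpha,\beta$, so this sequence lies in $\mathbb F$. If $\br$ is a ray at $c$, then $\ph_n(\br)$ is the periodic continuation of $\ph_n(c)$, and is constant. At each $c_j$ there is at most one ray $\br_j$, and it satisfies $\br_j=qf(\br_j)$ for a word $q$.

List first the sequences $\langle\ph_n(c_j)\rangle$ and then the sequences $\langle\ph_n(\br_j)\rangle$. Let $V_i$ be the $\mathbb F$-span of $1$ and the first $i$ of them. The $i$th sequence $t$ satisfies
\begin{equation}\label{first}
(t_{n+1}-\mu_nt_n)_n\in V_{i-1},
\end{equation}
where $\mu$ is zero or a monomial. In particular each $V_i$ is closed under $n\mapsto n+1$. The last $V_i$ contains $\langle\ph_n(\by)\rangle$ for all $\by\in\Y$. It therefore suffices to show, by induction, that $V_i$ consists of regular sequences.

After division by an element of $\mathbb F$, any $t\in V_i\setminus V_{i-1}$ satisfies \eqref{first}. If $\mu=0$, it is regular. Otherwise put $\tau_n=t_n/(\mu_0\cdots\mu_{n-1})$. The divisor is positive, with ultimately polynomial valuation. So the differences $\tau_{n+1}-\tau_n$ are regular, and we must show that $\tau$ is. If they vanish, this is clear. If not, $\tau$ is ultimately strictly monotone, and so has ultimately constant nonzero sign. Let $h(n)$ be the valuation of the differences.
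\begin{itemize}
\item If $h(n)\to-\infty$, then $v(\tau_n)=h(n-1)$ for large $n$.
\item If $h(n)\to+\infty$, then $\tau$ converges in $\mathbb K$. Ultimately $v(\tau_n)$ is constant if the limit is nonzero, and is $h(n)$ otherwise.
\item If $h$ is constant, the coefficients of $\tau_n$ below $\zeta^h$ are ultimately constant. That of $\zeta^h$ is ultimately strictly monotone, hence ultimately nonzero. So $v(\tau_n)$ is ultimately constant.\qedhere
\end{itemize}
\end{proof}

\section{Comparisons under exponential growth}

We prove Theorem~\ref{compare} by induction on the number of exponential growth types. Let $\theta(n)=n^d\lambda^n$, with $\lambda>1$, be the largest. Put $\|u\|=\lim\wt\ph_n(u)/\theta(n)$, so that $\|f(u)\|=\lambda\|u\|$, and extend $\|\cdot\|$ additively to infinite words. A letter $c$ is \emph{major} if $\|c\|>0$, and \emph{minor} otherwise. The minor letters form a system with fewer exponential types.

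We first move minor letters off the ends of images. For major $c$, let $c'$ and $c''$ be the first and last major letters of $f(c)$. Let $\alpha$ be the prefix before $c'$ and $\beta$ the suffix after $c''$. Introduce letters $c^L,c^R$, erased by $g$. Let $\iota$ send $c$ to $c^Lcc^R$ and fix the minor letters. Define $f'$ by
\[
f'(c^L)=\alpha\,(c')^L,\qquad f'(c^R)=(c'')^R\beta,\qquad f'\iota=\iota f .
\]
Then $gf'^n\iota=\ph_n$. Delete the new letters that are erased at all levels, and pass to powers with $r$ large, restoring (S1).

The new letters are not branching, and their growth types are polynomial or are types of old minor letters. If $c$ is major and branching, then $\iota(c)$ is a factor of some $f'^k(c)$, so $c$ remains non-periodic. Thus we again have systems.

Also $\iota$ preserves $\Y$. Indeed, let $\br=qf^M(\br)$ be a ray at a major letter $c$. The corresponding factorization $f'^M(c)=p'cq'$ satisfies $q'f'^M(c^R)=c^R\iota(q)$. So either $c^R\iota(\br)$ is a ray at $c$, or $q'=\varepsilon$ and $\iota(\br)$ is a ray at $c^R$.

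Passing to powers once more, we may assume the following. Here $\kappa$ and $\kappa'$ are the least and greatest values of $\|c\|$ on major letters.
\begin{itemize}
\item[(N1)] For major $c$, the first and last letters of $f(c)$ are major. The two resulting maps on major letters are idempotent.
\item[(N2)] We have $\lambda>7\kappa'/\kappa$. Lemma~\ref{alg} holds with $m=1$. The nonzero eigenvalues of the incidence matrix generate a torsion-free group $G$.
\end{itemize}
By induction, Theorem~\ref{compare} holds for the minor letters, with common prefixes of weight $o(\theta(n))$ in the strict case.

Let $y$ be a finite or infinite word over $A$. Each factorization $f^k(y)=uc\cdots$ with $c$ major gives a \emph{tile of depth} $k$, the interval $\lambda^{-k}[\|u\|,\|uc\|]$. The tiles of one depth cover $[0,\|y\|]$ and have disjoint interiors. At level $n$, the tile stands for the corresponding occurrence of $\ph_{n-k}(c)$ in $\ph_n(y)$. The \emph{coordinate} of a position in $\ph_n(y)$ is the weight of the prefix before it, divided by $\theta(n)$. The coordinates of the ends of the occurrence converge to the ends of the tile. The weight of a period $p$ of a word means the weight of its prefix of length $p$.

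\begin{lemma}\label{rigid}
There is a $\rho>0$ with this property. If $a$ is major and $I\subseteq[0,\|a\|]$ is an interval of length $L>0$, then, for large $n$, every period of the factor of $\ph_n(a)$ with coordinates in $I$ has weight at least $\rho L\theta(n)$.
\end{lemma}
\begin{proof}
The number of major letters in the iterates of a major letter grows exponentially, so these iterates contain a branching major letter. Hence the interior of $I$ contains a tile of such a letter $c$, of length at least a fixed multiple of $L$. It is enough to show that the least period of $\ph_n(c)$ cannot have weight $o(\theta(n))$ along a subsequence.

Suppose it does. A \emph{return word} is a word $r$ that begins with $c$, has no other $c$, and is such that $rc$ occurs in some $f^k(c)$. By Hilbert's basis theorem there are finitely many return words such that, if their images under some $\ph_j$ commute, then the images of all return words commute. These finitely many occur, followed by $c$, in one word $f^K(c)$.

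For large $n$ in the subsequence, $\ph_{n-K}(c)$ contains two full periods of $\ph_n(c)$. Its occurrences in $\ph_n(c)$ are therefore a multiple of the period apart, and the chosen images under $\ph_{n-K}$ commute. So $\ph_{n-K}$ maps all return words to powers of one word. Every $f^j(c)$ is a factor of a product of return words. Thus $c$ is periodic, contrary to (S2).
\end{proof}

Suppose that $f^M(a)=paq$ with $a$ major, and let $r$ be the remainder of $n$ modulo $M$. Then
\begin{equation}\label{cut}
\ph_n(a)=\ph_{n-M}(p)\cdots\ph_{r+M}(p)\ph_r(p)\ \cdot\ \ph_r(a)\ph_r(q)\ph_{r+M}(q)\cdots\ph_{n-M}(q).
\end{equation}
We call the marked position a \emph{cut}. Its coordinate tends to $\|p\|/(\lambda^M-1)$.

An integer sequence is \emph{controlled} if, on each class modulo some $M$, it is a linear recurrence sequence with nonzero roots in $G$. Lengths and positions of cuts are controlled, as are sums and shifts of controlled sequences. The Skolem--Mahler--Lech theorem applies to them on each such class.

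A \emph{link of level} $n$ is a triple $(a,b,e)$, with $a,b$ major, that has this property: when $\ph_n(b)$ is written starting at position $e\in\mathbb Z$ of $\ph_n(a)$, the words agree on their overlap, and the overlap has weight at least $\kappa\theta(n)/3$. Its \emph{weighted offset} is the signed weight of the factor between the two starting positions.

\begin{lemma}\label{links}
There are finitely many pairs $(e,\delta)$, with $e$ a controlled sequence and $\delta\in\mathbb R$, such that every link of large level $n$ has offset $e(n)$ and weighted offset $(\delta+o(1))\theta(n)$ for one of these pairs.
\end{lemma}
\begin{proof}
Fix $K$ and a link of large level $n$. A depth-$K$ tile of $a$ that lies in the overlap either contains a depth-$K$ tile of $b$ or meets at most two. Since minor letters contribute weight $o(\theta(n))$, it forms a link of level $n-K$ with one of them. Call this a \emph{sublink}. By (N2) there is a sublink for $K=1$, and the number of sublinks tends to infinity with $K$, uniformly in the link.

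In particular, a link is determined by $a$, $b$, a depth-one tile of $a$, and an occurrence of that tile in $\ph_n(b)$. By Lemma~\ref{rigid} there are boundedly many such occurrences. So the number of links of each large level is bounded.

\emph{A formula for the offset.} Fix $t>1+2/\rho$. Then fix $K$ so large that every link has $t$ sublinks that are equal as triples, say to $(a',b',e')$. They give factorizations
\[
f^K(a)=p_0r_1\cdots r_{t-1}a'\cdots,\qquad f^K(b)=p_0'r_1'\cdots r_{t-1}'b'\cdots,
\]
where each $r_i$ begins with $a'$ and each $r_i'$ with $b'$. Write $\psi=\ph_{n-K}$. If $e'\ge0$, the prefix $s$ of $\psi(a')$ of length $e'$ satisfies $\psi(r_i)s=s\psi(r_i')$ for all $i$. If $e'<0$, the same holds with the two sides exchanged. In particular $\|r_i\|=\|r_i'\|$ when $n$ is large.

Let $U=r_i$ have least norm, put $V=r_1\cdots r_{t-1}$, and let $U',V'$ be the corresponding primed words. For all $j\ge K$ define
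\[
D(j)=z^{|\ph_{j-K}(p_0)|}\bigl([\ph_{j-K}(UV)]-[\ph_{j-K}(VU)]\bigr),
\]
and define $D'(j)$ in the same way from the primed words. The conjugacy relations give $[\psi(UV)]-[\psi(VU)]=z^{e'}([\psi(U'V')]-[\psi(V'U')])$. Since $e'=e+|\psi(p_0')|-|\psi(p_0)|$, we get
\begin{equation}\label{cert}
D(n)=z^eD'(n).
\end{equation}
Moreover $D(j)\neq0$ for \emph{all} large $j$. Otherwise $\ph_{j-K}(V)$ would have a period of weight $\wt\ph_{j-K}(U)$, which contradicts Lemma~\ref{rigid} because $\|U\|\le\|V\|/(t-1)$. Likewise $D'(j)\ne0$. Call $(a,b,p_0,p_0',U,V,U',V')$ a \emph{certificate} of the link. There are finitely many certificates, say $N$.

\emph{A recurrence.} For each certificate, each $M\le N$, and all factorizations $f^M(a)=paq$ and $f^M(b)=p'bq'$, consider the equation
\begin{equation}\label{rec}
\frac{D(j+M)}{D'(j+M)}=z^{|\ph_j(p)|-|\ph_j(p')|}\,\frac{D(j)}{D'(j)} .
\end{equation}
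After clearing denominators, these are finitely many algebraic conditions. By (N2) there is a set $E$ of Banach density zero such that any of them that holds at some $j\notin E$ holds for all large $j$.

Starting from our link, choose successive sublinks at levels $n-1,n-2,\dots$. Within a bounded number of steps we meet $N+1$ consecutive levels outside $E$. Two of them, $j$ and $j+M$, carry the same certificate. By \eqref{cert}, the corresponding equation \eqref{rec} holds at $j$, and hence at all large levels.

Let $C$ and $C'$ be the positions of the cuts given by these two factorizations. Then $z^{C'-C}D/D'$ is ultimately periodic. So the link of level $j$ has offset $C(j)-C'(j)$ plus an integer from a fixed finite set. The two cuts are thus a bounded distance apart, which also determines the weighted offset up to $o(\theta(j))$. The original link arises from this one by going up a bounded number of levels, with finitely many choices.
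\end{proof}

Fix a nonprincipal ultrafilter $\U$ on the levels. ``Almost all $n$'' refers to $\U$. ``Ultimately'' will now mean for all large $n$ in the class that belongs to $\U$, modulo an integer bounded in terms of the system alone.

Take words $y,y'$ over $A$, and translate the tiles of $y'$ by a real number $\delta$. An \emph{alignment} is a sequence of integers $e(n)$; it places position $i$ of $\ph_n(y')$ opposite position $i+e(n)$ of $\ph_n(y)$. Let $I$ be an open interval covered by both tilings. The alignment \emph{matches on} $I$, almost always or ultimately, if on each compact subinterval opposite letters are equal for those $n$, and their coordinates differ by $\delta+o(1)$.

\emph{Two alignments with the same $\delta$ that match on a common interval coincide} for those $n$. Otherwise their difference would be a period of weight $o(\theta(n))$, contrary to Lemma~\ref{rigid}. We refer to this as \emph{uniqueness}.

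A \emph{cell} of depth $k$ is an intersection of positive length of two depth-$k$ tiles, one from each word. Its \emph{shape} consists of their two letters and $\lambda^k$ times the signed distance between their left ends.

Suppose an alignment almost always matches on a bounded interval $I$. Every tile inside $I$ forms a link with a tile of the other word. Every cell of large depth that meets $\overline I$ is within boundedly many tiles of such a link. So Lemma~\ref{links} gives:
\begin{itemize}
\item[(F)] The cells of large depth that meet $\overline I$ have shapes in a finite set $\Sigma$. For a cell of large depth $k$ inside $I$, the offset between its two tiles is almost always $e(n-k)$, with $e$ from a finite set of controlled sequences. Both sets depend only on the system.
\end{itemize}
For the second assertion, note that a cell with shape in $\Sigma$ contains a tile, and hence a link, at bounded relative depth.

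For a point $s$, consider at each depth the tile of $y$ that contains $s$ but not as its left end. The letter of this tile and the relative position of $s$ in it determine the same data at the next depth. If these data repeat, we say that $s$ is \emph{left-periodic} for $y$. A period $M$ then gives a factorization $f^M(a)=paq$ with $\|p\|>0$, and so a cut in $\ph_n(y)$ whose coordinate tends to $s$. By (N1), right ends of tiles are left-periodic with period $1$. Right-periodic points are defined symmetrically.

\begin{lemma}\label{twocuts}
Suppose an alignment almost always matches on $(s_0,s)$, and $s$ is left-periodic for $y$ with period $M$. Then $s$ is left-periodic for $y'$ with period at most $M|\Sigma|$, and the distance between the two cuts is constant for almost all $n$. The mirror statement also holds.
\end{lemma}
\begin{proof}
By (F), the data of $s$ for $y'$ take at most $M|\Sigma|$ values at large depths. This proves the first claim.

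Let $M'$ be a common multiple of the two periods and of the moduli of the sequences in Lemma~\ref{links}. For large multiples $k$ of $M'$, the two tiles at $s$ are the same up to scale. Their intersection contains a link to the left of $s$, at a relative place independent of $k$. So the signed distance between the cuts is almost always $H(n-k)$, where $H$ belongs to a finite set of controlled sequences that is independent of $k$.

Two depths $k<k'$ give the same $H$. Then $H(j)=H(j+k'-k)$ for infinitely many $j$ in a class modulo $M'$, and so for all large $j$ in it. Hence $H$ is bounded on this class.
\end{proof}

We now describe $\ph_n(y)$ near the cut at a left-periodic point $s$. Take the tile $a$ at a large depth $k$, and keep $n$ in one class modulo $M$.

By \eqref{cut}, to the left of the cut we read part of a fixed left-infinite word $\bl$. If $q\ne\varepsilon$, then $\|q\|>0$ by (N1), and to the right we read a prefix of a fixed infinite word. If $q=\varepsilon$, we read a fixed finite word and then the image of the rest of $f^k(y)$. This rest either has only minor letters, or begins with $wb$, where $w$ is a word of minor letters and $b$ is major. In the latter case $f(b)$ begins with $b$, so $\ph_{n-k}(b)$ is a prefix of the fixed word $g(f^\omega(b))$.

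Recall that $\Y$ contains $B^\omega$, and note that a ray at a major letter contains infinitely many major letters. So, if $s<\|y\|$ or $y\in\Y$, we obtain:
\begin{itemize}
\item[(L)] There is a word $\by_1$ in the set $\Y$ of the minor system such that $\ph_n(y)$ coincides with $\bl\cdot\ph_{n-k}(\by_1)$ on a fixed interval of coordinates around $s$. If $s=\|y\|$, they coincide all the way to the right. If $s<\|y\|$, the prefix before the cut, followed by $\ph_{n-k}(\by_1)$, equals $\ph_{n-k}(\tilde\by)$ for some $\tilde\by\in\Y$ with $\|\tilde\by\|=\infty$.
\end{itemize}
For $\tilde\by$, continue $f^k(y)$ after $a$ by the ray $qf^M(q)\cdots$, or by $wf^\omega(b)$. Statement (L) also holds at $s=0$, without $\bl$.

\begin{lemma}\label{persist}
If an alignment almost always matches on $I$, then it coincides almost always with an alignment that ultimately matches on $I$.
\end{lemma}
\begin{proof}
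We first treat a neighbourhood of an end $s\in I$ of a tile. By Lemma~\ref{twocuts}, there are cuts at $s$ in both words, with bounded periods and almost always at a constant distance. Align the words at this distance for all $n$ in the class.

The left-infinite words in (L) almost always agree on stretches of unbounded weight, so they agree entirely to the left of both cuts. From a common position there, we compare $\ph_{n-k}(\by_1)$ and $\ph_{n-k}(\by_1')$, after prefixing constant words to $\by_1,\by_1'$. Almost always their common prefix has weight at least a fixed multiple of $\theta(n)$. By the induction hypothesis, they are ultimately equal. So the match holds ultimately near $s$.

Next consider a cell of large depth $k$ inside $I$, with letters $a,b$. Lemma~\ref{twocuts} and its mirror image give a pair of cuts in these two tiles at each end of the cell. The distance within each pair is a controlled sequence determined by the data in (F). It is almost always constant, and so ultimately constant. Moving inwards from the cuts by constant amounts, we get two pairs of opposite positions that lie in both tiles.

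Put $j=n-k$. Let $u_1,u_2$ be the prefixes of $\ph_j(a)$, and $u_1',u_2'$ those of $\ph_j(b)$, that end at these positions. Agreement between the positions is the equation
\begin{equation}\label{cell}
z^{|u_1'|}([u_2]-[u_1])=z^{|u_1|}([u_2']-[u_1']).
\end{equation}
On the class, each of these prefixes has the form
\[
\ph_{j-i}(u)\,\ph_{j-i-M}(p)\,\ph_{j-i-2M}(p)\cdots\ph_r(p)\,w
\]
with fixed $i,r,u,p,w$. If we adjoin to $f^M$ a letter $\hat p\mapsto p\hat p$ for each such $p$, then \eqref{cell} becomes an algebraic condition. By (F), a finite list of these conditions, depending only on the system, serves all cells. Lemma~\ref{alg} gives a set $E$ of Banach density zero such that a listed condition that holds at some $j\notin E$ holds at all large levels in the class of $j$, for a fixed modulus.

Now let $J\subset I$ be a compact interval. Since $E$ has Banach density zero, there are arbitrarily large $k$ with $n-k\notin E$ for almost all $n$. For such a $k$, the match holds ultimately inside each depth-$k$ cell meeting $J$, and also near each end of these cells. These finitely many open intervals cover $J$. By uniqueness, their alignments ultimately coincide, and the result does not depend on $J$.
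\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
Every class belongs to some nonprincipal ultrafilter. So it suffices to prove that the conclusion holds ultimately for the given $\U$. Use the zero alignment of $\by$ and $\by'$. Let $\gamma\in[0,\infty]$ be the $\U$-limit of the weight of the longest common prefix divided by $\theta(n)$, with $\gamma=\infty$ if the words are almost always equal. Put
\[
s=\min(\gamma,\|\by\|,\|\by'\|).
\]
If $s>0$, then (L) at $0$ and the induction hypothesis show that the words ultimately agree up to some positive coordinate. By Lemma~\ref{persist} and uniqueness, the zero alignment ultimately matches on $(0,s)$.

\emph{Case 1: $s<\infty$.} Suppose first that $s>0$. We claim that $s$ is left-periodic for one of the words, with bounded period. This is clear if $s$ is an end of a tile. Otherwise $s=\gamma$ is interior to a cell at each depth.

By (F), two large depths $k<k'$, a bounded distance apart and congruent modulo the modulus of Lemma~\ref{persist}, give the same shape. We then have two alignments of the same two letters, at levels $n-k$ and $n-k'$. Each matches from the left end of the cell to the relative position of $s$. Suppose these two positions differ. By Lemma~\ref{persist}, the longer match also holds at the other levels. By uniqueness, it extends the shorter match, which contradicts the definition of $\gamma$. So the positions agree, and the claim follows.

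By Lemma~\ref{twocuts}, both words have cuts at $s$ with bounded periods. Their distance is controlled and almost always constant, so it is ultimately constant. For some fixed $\eta>0$ and every $\eta'>0$, the left-infinite words in (L) ultimately agree at weights between $\eta'\theta(n)$ and $\eta\theta(n)$ from the cuts. For small $\eta'$, these ranges overlap for consecutive $n$ in the class. So the left-infinite words agree to the left of some fixed position. Hence $\ph_n(\by)$ and $\ph_n(\by')$ ultimately agree up to a fixed distance before the cuts.

From there, or from the beginning if $s=0$, apply the induction hypothesis to the minor words given by (L). If it gives a strict inequality, the mismatch has coordinate $s+o(1)$, and we are done. Suppose it gives equality.
\begin{itemize}
\item If $\|\by\|=\|\by'\|=s$, then ultimately $\ph_n(\by)=\ph_n(\by')$.
\item The two norms cannot both exceed $s$, by the definition of $\gamma$.
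\item If, say, $\|\by\|=s<\|\by'\|$, then (L) gives $\ph_n(\by)=\ph_{n-k}(\tilde\by')$ ultimately, with $\|\tilde\by'\|=\infty$. Start again with the pair $\tilde\by',f^k(\by')$.
\end{itemize}
We start again at most twice, since each time one more word has infinite norm.

\emph{Case 2: $s=\infty$.} Both words end in rays that contain major letters. Let $M$ be a common multiple of their periods and of the current modulus. Restrict $n$ to any class modulo $M$ inside the current class. After prefixes of weight $O(\theta(n))$, the words $\ph_n(\by)$ and $\ph_n(\by')$ are suffixes of fixed words $\bv$ and $\bv'$. These suffixes begin at weight $O(\theta(n))$.

So there are integers $d(n)$ and a constant $C_0$ with this property: for every $C$ and all large $n$, the word $\bv$ agrees with $\bv'$ shifted by $d(n)$ at weights from $C_0\theta(n)$ to $C\theta(n)$. Suppose $d(n)\ne d(n+M)$ infinitely often. Then the common part of these two ranges has a period of weight at most $C_1\theta(n)$, with $C_1$ independent of $C$. But for any fixed large $i$, and $C$ large enough, this part contains $\ph_{n+iM}(c)$ for a major letter $c$ of the ray. That contradicts Lemma~\ref{rigid}.

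So $d(n)$ is constant for large $n$, and the overlapping ranges cover a suffix of $\bv$. It follows that $\ph_n(\by)=\ph_n(\by')$ for large $n$. This holds on each class modulo $M$ inside the current class, so the modulus need not be increased.
\end{proof}

\section{First main result}

The \emph{$R$-block word} of $\bx$ is the sequence of its successive overlapping factors of length $R$. We order these blocks lexicographically.

\begin{lemma}\label{block}
Let $\bx=g(f^\omega(a))$, and suppose that $|\ph_n(c)|$ is tame for every periodic letter $c$. Then for some $R$ the $R$-block word of $\bx$ is $\tilde g(\tilde f^\omega(\tilde a))$, where $\tilde f,\tilde g$ belong to a system.
\end{lemma}
\begin{proof}
Replace $f$ by a power satisfying (S1). Each $\ph_n(c)$ is then empty for all large $n$ or nonempty for all large $n$. Delete the letters of the first kind and replace $g$ by $gf^r$ with $r$ large. Now $f$ and $g$ are non-erasing.

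If $c$ is branching, $\ph_n(c)$ is a factor of $\ph_{n+1}(c)$. So if $c$ is also periodic, all these words are factors of $\pi_c^\omega$ for one primitive word $\pi_c$. Take $R>2\max|\pi_c|$, or $R=1$ if there is no such letter. Give a block weight $0$ if it is a factor of some $\pi_c^\omega$, and weight $1$ otherwise. By the theorem of Fine and Wilf, a word of length at least $R$ whose blocks all have weight $0$ is a factor of a single $\pi_c^\omega$.

The new letters are the factors $\tilde c=c_1\cdots c_R$ of $f^\omega(a)$. Let $\tilde f(\tilde c)$ consist of the first $|f(c_1)|$ blocks of $f(\tilde c)$, and define $\tilde g$ likewise. Then $\tilde g\tilde f^n(\tilde c)$ consists of the first $|\ph_n(c_1)|$ blocks of $\ph_n(\tilde c)$. Adjoin the output blocks as fixed letters, and take a power of $\tilde f$ satisfying (S1).

If $\tilde c$ is branching, then $c_1$ is branching and $\tilde c$ is a factor of some $f^k(c_1)$. If $c_1$ is periodic, it follows that $\tilde c$ is flat. If not, $\tilde c$ is not periodic, and it has positive weight at large levels by the choice of $R$. This is (S2).
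\end{proof}

We can now prove the sufficiency of tameness.

\begin{theorem}\label{main}
Let $\bx=g(f^\omega(a))$ be a morphic word. If $|g(f^n(c))|$ is tame for every periodic letter $c$, then all extremal words of $\bx$ are morphic.
\end{theorem}
\begin{proof}
The block word of an extremal word of $\bx$ is an extremal word of the block word of $\bx$, and a coding recovers the original. So, by Lemma~\ref{block}, we may assume that $f,g$ belong to a system. Replace $f$ by a power so that Theorem~\ref{compare} holds with $m=1$, and so that the map sending $c$ to the last letter of $f(c)$ is idempotent.

Let $\bu=f^\omega(a)$. For a letter $c$ of $\bu$, put
\[
F_n(c)=\inf\{\ph_n(\by): c\by\text{ is a suffix of }\bu\}.
\]
A \emph{move} $c\xrightarrow{s}c'$ is a factorization $f(c')=pcs$, where $c'$ occurs in $\bu$. Since $f(\bu)=\bu$,
\begin{equation}\label{bellman}
F_n(c)=\min_{c\xrightarrow{s}c'}\ph_n(s)F_{n+1}(c').
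\end{equation}
Repeated desubstitution expresses each suffix $c\by$ of $\bu$ by an infinite sequence of moves, with $\by=s_0f(s_1)f^2(s_2)\cdots$.

Call a move $c\xrightarrow{\varepsilon}c$ \emph{idle}. If $c$ has an idle move, then $F_n(c)$ is nondecreasing in $n$; let $W(c)\in B^\omega$ be its limit. We do not yet know that $W(c)$ is morphic, but it belongs to $\Y$. By idempotence, a non-idle move with empty label leads to a letter whose moves all have nonempty labels.

A \emph{strategy} $\tau$ chooses an option at each letter $c$: a non-idle move or, if $c$ has an idle move, \emph{stop}. Its value $\by_\tau(c)$ is $sf(\by_\tau(c'))$ for a move $c\xrightarrow{s}c'$, and $W(c)$ for stop. By the last observation, this defines infinite words, and they lie in $\Y$. By \eqref{bellman}, $\ph_n(\by_\tau(c))\ge F_n(c)$.

Write $\by\prec\by'$ if $\ph_n(\by)<\ph_n(\by')$ for all large $n$. Suppose that another option at some letter $c$ offers a word $sf(\by_\tau(c'))$ or $W(c)$ that is $\prec\by_\tau(c)$. Switch to that option. Iterating the resulting inequalities along the new strategy shows that, at all large levels, no value increases and the value at $c$ decreases. There are finitely many strategies, so some $\tau$ admits no such switch.

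Put $V_n(c)=\ph_n(\by_\tau(c))$. By Theorem~\ref{compare}, for all large $n$ we have $V_n(c)\le W(c)$ whenever $W(c)$ is defined, and
\begin{equation}\label{verify}
V_n(c)\le\ph_n(s)V_{n+1}(c')
\end{equation}
for every non-idle move. Inequality \eqref{verify} also holds for idle moves. Otherwise, by Theorem~\ref{compare}, $V_n(c)$ would be strictly decreasing for large $n$. Since $V_n(c)\ge F_n(c)\to W(c)$, this would give $V_n(c)>W(c)$.

Iterating \eqref{verify} along the moves of a suffix $c\by$ of $\bu$ gives $V_n(c)\le\ph_n(\by)$. Hence $F_n(c)=V_n(c)$ for all $c$ and all $n\ge n_0$, for some $n_0$.

An extremal word is the infimum of the suffixes of $\bx$ that begin with a given letter. So it is a finite word followed by some $F_0(c)$. By \eqref{bellman}, it is also a finite word followed by some $V_{n_0}(c')$. If $\by_\tau(c')$ ends in a ray, this word is morphic. It remains to show that $W(c)$ is morphic whenever $\tau$ stops at $c$.

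For such $c$ and $n\ge n_0$, we have $W(c)=F_n(c)$. This is the infimum of the words $\ph_j(sf(\by_\tau(c')))$ over $j\ge n$ and non-idle moves $c\xrightarrow{s}c'$. So $W(c)$ is a limit point of $(\ph_j(\by))_j$ for one word $\by=sf(\by_\tau(c'))$. Either $\by$ ends in a ray, or $\by=tW(c'')$, where $t\neq\varepsilon$ and $\tau$ stops at $c''$.

Call a letter $b$ bounded if $|f^j(b)|$ is bounded. By (S1), $f^j(b)$ is then constant for large $j$. Suppose that $\by$ contains an unbounded letter. Following first unbounded letters under iteration, we reach a letter $b$ with $f^M(b)=pbq$, where $p$ has only bounded letters. Every limit point of $(\ph_j(\by))_j$ is then ultimately periodic if $p\ne\varepsilon$. If $p=\varepsilon$, it is a finite word followed by a non-erasing image of $(f^M)^\omega(b)$. In both cases it is morphic.

If all letters of $\by$ are bounded, then $W(c)=\ph_j(\by)$ for large $j$. So $W(c)$ is morphic or equals $t'W(c'')$ with $t'\ne\varepsilon$. Repeat the argument with $c''$. We either reach a morphic word or return to an earlier letter, and in the latter case $W(c)$ is ultimately periodic.
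\end{proof}

\section{Extremal words of power-free and other morphic words}

\begin{theorem}\label{classes}
All extremal words of $\bx=g(f^\omega(a))$ are morphic in each of the following cases.
\begin{enumerate}
\item[(a)] $\mathcal S_\bx$ contains no periodic word. This includes every morphic word that avoids $k$th powers for some $k$.
\item[(b)] The incidence matrix of $f$ has no wild eigenvalue. This includes real spectrum and polynomial growth.
\item[(c)] $\bx$ is pure morphic.
\item[(d)] $f$ is defined on at most three letters.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Choose a presentation with $f$ non-erasing and $g$ a coding. For periodic $c$, the sequence $|\ph_n(c)|$ is nondecreasing. It is bounded, since otherwise $\mathcal S_\bx$ would contain a periodic word. So it is tame.

(b) All length sequences are tame.

(c) Take $g$ to be the identity, and let $c$ be periodic with primitive period $\pi$. The factors of $\pi^\omega$ form a regular language. So $f^n(c)$ is such a factor for all $n$ in a progression, say of difference $m$. On it write $|f^n(c)|=t_n|\pi|+O(1)$. If $t_n$ is bounded, so is the whole length sequence.

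Otherwise all powers of $f^m(\pi)$ are factors of $\pi^\omega$. Then $|f^m(\pi)|=k|\pi|$ for an integer $k$, and $t_{n+m}=kt_n+O(1)$. Also $|f^{n+j}(c)|=t_n|f^j(\pi)|+O(1)$ for $0\le j<m$. Hence $|f^{n+m}(c)|-k|f^n(c)|$ is bounded over all $n$. A bounded integer recurrence sequence is ultimately periodic. So in either case the nonzero roots are roots of unity or $m$th roots of $k$, and are not wild.

(d) If $a$ is periodic, so is $\bx$. Otherwise there are at most two periodic letters. Their images under $f$ contain only periodic letters, and a nonnegative matrix of size at most two has real eigenvalues.
\end{proof}

A primitive morphic word is periodic or falls under (a). So Theorem~\ref{main} recovers the morphicity of the extremal words in both the pure and the primitive theorems of~\cite{CRSZ}.

\section{Second main result}

We need one property of morphic words.

\begin{lemma}\label{runs}
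Let $\by\in\{0,1\}^\omega$ be morphic, with infinitely many $1$s and unbounded runs of $0$s. There is an integer linear recurrence sequence $S(j)$ such that the length of the run after the $S(j)$th $1$ tends to infinity.
\end{lemma}
\begin{proof}
Write $\by=g(f^\omega(a))$ with non-erasing morphisms. Passing to a power, we may assume that whether $\ph_j(c)$ contains a $1$ is independent of $j$. Each long factor $10^t1$ lies in some $\ph_{j+1}(d)$ with $j$ minimal. Its two $1$s then come from the end letters of a factor $cwc'$ of $f(d)$.

One such factor gives unboundedly long runs. Their length $t(j)$ is the number of final $0$s of $\ph_j(c)$, plus $|\ph_j(w)|$, plus the number of initial $0$s of $\ph_j(c')$. Taken over all letters, these quantities satisfy a linear system with constant coefficients. So $t(j)$ is an unbounded linear recurrence sequence. By the Skolem--Mahler--Lech theorem, it tends to infinity on some class.

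Choose a prefix $ucwc'$ of $f^\omega(a)$, and let $S$ count the $1$s of $\ph_j(uc)$ along this class.
\end{proof}

The following theorem shows that the hypothesis of Theorem~\ref{main} cannot be relaxed.

\begin{theorem}\label{converse}
Let $h\colon C^*\to C^*$ and $g\colon C^*\to\{0\}^*$ be non-erasing morphisms. The following are equivalent.
\begin{enumerate}
\item[(i)] The sequence $|g(h^n(c))|$ is tame for every $c\in C$.
\item[(ii)] Whenever extensions of $h$ and $g$ generate a morphic word whose periodic letters are exactly those of $C$, all extremal words of that word are morphic.
\end{enumerate}
If (i) fails, a binary counterexample to (ii) is obtained by adding a single letter.
\end{theorem}
\begin{proof}
Theorem~\ref{main} shows that (i) implies (ii). Suppose that (i) fails at $c$, and write $\ell_n(u)=|g(h^n(u))|$. The minimal polynomial of $\ell_n(c)$ has an irreducible factor $Q$ with a root $\nu$ of largest modulus and irrational angle. By Kronecker's theorem, $|\nu|>1$.

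Every rational solution of the recurrence $Q$ is a rational combination of shifts of $\ell_n(c)$. These solutions are dense among the real ones, so one of them is within $|\nu|^n/4$ of $\operatorname{Re}\nu^n$ for all $n$. It takes both signs infinitely often in every class. Clearing denominators, we get $u_0,v_0\in C^*$ such that $\ell_n(u_0)-\ell_n(v_0)$ has the same property.

Let $w$ be the product of all letters of $C$. The sequence $|h^n(w)|$ is nondecreasing and has exponential growth type on each class of a suitable modulus. Hence there is an $L$ with $\ell_{n+L}(w)\ge2\ell_n(w)$ for all $n$. Take $K>\max(|u_0|,|v_0|)$, and put
\[
t=\bigl(wh(w)\cdots h^{L-1}(w)\bigr)^K,\qquad u=u_0t,\qquad v=v_0t .
\]
Write $p_n=\ell_n(u)$ and $q_n=\ell_n(v)$. Since $\ell_{n+1}(t)-\ell_n(t)\ge K\ell_n(w)$,
\begin{equation}\label{sep}
\max(p_n,q_n)<\min(p_{n+1},q_{n+1}).
\end{equation}
Extend $h$ to $f$ by $f(a)=auava$, and put $g(a)=1$. The words $X_n=g(f^n(a))$ satisfy
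\[
X_0=1,\qquad X_{n+1}=X_n0^{p_n}X_n0^{q_n}X_n .
\]
Let $\bx$ be their limit. The letter $a$ is not periodic, by \eqref{sep}.

Use the order $1<0$, under which shorter runs of $0$s are smaller. An occurrence of $1$ in $\bx$ has an address $(e_n')$ with digits in $\{0,1,2\}$, recording which copy of $X_n$ in $X_{n+1}$ contains it. Put $e_n=1$ if $q_n<p_n$, and $e_n=0$ otherwise. The address $(e_n)$ defines the word $\by=1Y_0Y_1\cdots\in\mathcal S_\bx$, where
\[
Y_n=0^{p_n}X_n0^{q_n}X_n\ \text{ if }e_n=0,\qquad Y_n=0^{q_n}X_n\ \text{ if }e_n=1 .
\]

Compare $\by$ with a suffix of $\bx$ that has address $(e_n')$, and take the first $n$ with $e_n'\neq e_n$. The words agree to the end of the copy of $X_n$. By \eqref{sep}, the next run is strictly shorter in $\by$, unless $p_n=q_n$ and $e_n'=1$. In that case both words continue with $0^{p_n}X_n$, and the run after that is shorter in $\by$. So $\by$ is the least word of $\mathcal S_\bx$.

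Let $\alpha=\sum e_n3^n$, a $3$-adic integer. The run after the $i$th $1$ of $\by$ has length $p_n$ or $q_n$, where $n$ is the $3$-adic valuation of $\alpha+i$. If $\by$ were morphic, Lemma~\ref{runs} would give a linear recurrence sequence with $S(j)\to-\alpha$ in $\mathbb Z_3$.

Write its characteristic polynomial as $(T-1)^d\chi(T)$, with $\chi(1)\ne0$ and $T$ the shift. Then $\chi(T)S$ is a polynomial sequence $P(j)$ with rational coefficients, and it converges $3$-adically to $-\chi(1)\alpha$. Since $P(j+3^i)\to P(j)$ as $i\to\infty$, this limit equals $P(j)$. So $\alpha$ is rational and $(e_n)$ is ultimately periodic. This contradicts the choice of $u_0$ and $v_0$.
\end{proof}

\begin{example}\upshape
Let
\[
f\colon\ a\mapsto abaca,\quad b\mapsto bbbc,\quad c\mapsto cccd,\quad d\mapsto dddb,
\]
and let $g(a)=1$, $g(b)=00$, $g(c)=g(d)=0$. The three lengths $\ell_n(b),\ell_n(c),\ell_n(d)$ lie between $4^n$ and $2\cdot4^n$. So \eqref{sep} holds with $u=b$ and $v=c$.

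The difference $p_n-q_n$ begins $1,3,8,19$ and has characteristic polynomial $T^2-5T+7$. The quotient of its two complex roots has trace $11/7$, so it is not a root of unity. Hence the difference changes sign infinitely often in every class. By the proof above, the least word in the orbit closure of $g(f^\omega(a))$ for the order $1<0$ is not morphic. Thus three is the best possible number in Theorem~\ref{classes}(d).
\end{example}

\section{Conclusion}

The extremal words of a morphic word can fail to be morphic only through oscillation in the lengths of its periodic letters, and every non-tame family of lengths produces such a failure in some word. In particular, no failure occurs in a morphic subshift without periodic points.

The criterion is exact as a condition on the periodic letters, but it is not necessary for an individual word: two oscillating blocks may never compete with each other. We do not know whether it is decidable, given $f$ and $g$, that a specified extremal word is morphic.

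\end{document}
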